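\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[left=3.3cm,right=3.3cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\KA}{\mathsf{KA}}
\newcommand{\KAT}{\mathsf{KAT}}
\newcommand{\dKA}{\mathsf{dKA}}
\newcommand{\aKA}{\mathsf{aKA}}
\newcommand{\dKAT}{\mathsf{dKAT}}
\newcommand{\aKAT}{\mathsf{aKAT}}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\EXPTIME}{\mathrm{EXPTIME}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\At}{\mathbb{C}}
\newcommand{\Alg}{\mathbf{K}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tp}{\mathtt{p}}
\newcommand{\tq}{\mathtt{q}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cont}{\mathsf{cont}}
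\newcommand{\acc}{\mathsf{acc}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\cay}{\mathsf{cay}}

\title{A Short Proof of Completeness for\\ Kleene Algebra with Dynamic Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sedl\'ar's theorem that Kleene algebra with domain and antidomain is complete for relational and guarded-language models and has an $\EXPTIME$-complete equational theory. The original proof combines the completeness theorem for Kleene algebra with tests with a canonical-model argument for Propositional Dynamic Logic. We replace both by one pair of lemmas about derivatives. The resulting completeness proof starts from the axioms and assumes no earlier completeness theorem, not even the one for Kleene algebra.
\end{abstract}

\section{Introduction}

Kleene algebra ($\KA$) axiomatizes the equivalence of regular expressions \cite{Kozen1994}, and Kleene algebra with tests ($\KAT$) does the same for regular programs with Boolean conditions \cite{KozenSmith1997}. The domain and antidomain operators \cite{DesharnaisEtAl2006,DesharnaisStruth2011} let a condition say that another program has, or lacks, a terminating run. Sedl\'ar \cite{Sedlar2023b} calls such conditions \emph{dynamic tests}. He proves that the resulting system $\aKAT$ and its syntactic fragments are complete for relational models and for certain guarded-language models. He deduces that $\aKAT$ and its fragment $\aKA$, which has no propositional letters, are $\EXPTIME$-complete.

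His proof streamlines Hollenberg's argument for test algebras \cite{Hollenberg1998}, on which the conference version \cite{Sedlar2023a} had relied, and it is the simplest earlier proof that we know of. It has two substantial ingredients. One is a truth lemma for a canonical model, proved by a simultaneous induction in the manner of Kozen and Parikh's treatment of Propositional Dynamic Logic ($\PDL$) \cite{KozenParikh1981}. The other is the completeness of $\KAT$, which in turn rests on the completeness of $\KA$. A translation of expressions connects the two, and a bisimulation carries the result over to relations. More recently, Nakamura \cite{Nakamura2026} has given a complete Hilbert system for a related language over finite linear orders, where the valid equations are different.

We show that a single argument does the work of both ingredients. Using derivatives, we define when an element $d$ of the term algebra \emph{accepts} a guarded string. For an expression $e$ whose tests are interpreted correctly, we prove two facts:
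\begin{enumerate}
\item $e$ accepts every string in its own language (Lemma \ref{lem:accept});
\item if $d$ accepts every string in the language of $e$, then $e\le d$ (Lemma \ref{lem:bound}).
\end{enumerate}
Completeness follows by taking $d=f$. The case $d=0$ says that an expression with no strings is provably zero, and together with the first fact it shows that tests of the next nesting depth are interpreted correctly. Thus the completeness theorems for $\KAT$ and $\KA$, the simultaneous induction, the translation and the bisimulation all drop out. The only external theorem in the paper is the $\EXPTIME$-completeness of $\PDL$. As in \cite{Sedlar2023b}, it is needed just for the complexity statement.

The tools are familiar. Derivatives come from Brzozowski \cite{Brzozowski1964}. Our sets of continuations are a form of Antimirov's partial derivatives \cite{Antimirov1996}, and they are all that remains here of the Fischer--Ladner closure \cite{FischerLadner1979}. Lemma \ref{lem:kleene} is Kleene's algorithm \cite{Kleene1956} with an invariant attached. Bounding an expression by solutions of a finite automaton is also the method of Kapp\'e's elementary completeness proof for $\KA$ \cite{Kappe2026}, the closest precedent for Lemma \ref{lem:bound}; see also \cite{DasEtAl2018,KozenSilva2020}. Our contribution is a formulation of these ideas that is short and that yields the truth lemma as well.

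Sections \ref{sec:tests} and \ref{sec:rel} fix the syntax, the axioms and the relational semantics, and Section \ref{sec:pdl} gives the reductions to and from $\PDL$. Section \ref{sec:lan} defines the language models. The main argument is in Section \ref{sec:LC}. Sections \ref{sec:RC} and \ref{sec:fra} draw the consequences for relations and for fragments. The appendix checks that our hypothesis on parameters covers the particular choice made in \cite{Sedlar2023b}.

\section{Dynamic tests}\label{sec:tests}

This section recalls the expressions and axioms of $\aKAT$ and derives the few laws that we need.

\subsection{Languages}

Fix disjoint countably infinite sets $\Sigma$ of actions and $\Pi$ of propositional letters.

\begin{definition}
The set $\Ex$ of \emph{expressions} is generated by
\[ e,f ::= \ta\in\Sigma \mid \tp\in\Pi \mid 0 \mid 1 \mid e+f \mid e\cdot f \mid e^{*} \mid e^{\bot}. \]
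We abbreviate $e^{\bot\bot}$ as $e^{\top}$. A \emph{guard} is an expression of the form $\tp$ or $e^{\bot}$, and a \emph{parameter} is one of the form $\tp$ or $e^{\top}$. The \emph{guards of $e$} are all guards that are subexpressions of $e$, possibly including $e$ itself.
\end{definition}

The operator ${}^{\bot}$ is antidomain and ${}^{\top}$ is domain. In \cite{Sedlar2023b} domain is primitive, but it equals double antidomain both axiomatically and in the models, so the abbreviation loses nothing.

\subsection{Equational theory}

\begin{definition}
\emph{Equivalence} is the least congruence $\equiv$ on $\Ex$ whose quotient $\Alg$ is an idempotent semiring\footnote{We use the standard semiring axioms. The list printed in \cite{Sedlar2023b} has a misprint in the laws for $0$ and omits commutativity of $+$.} satisfying $\tp^{\top}=\tp$ for all $\tp\in\Pi$ and
\begin{gather}
1+xx^{*}\le x^{*}, \qquad 1+x^{*}x\le x^{*}, \label{ax:unfold}\\
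y+xz\le z \implies x^{*}y\le z, \label{ax:left}\\
y+zx\le z \implies yx^{*}\le z, \label{ax:right}\\
x^{\bot}x=0, \qquad x^{\bot}+x^{\top}=1, \label{ax:compl}\\
(xy)^{\bot}=(xy^{\top})^{\bot} \label{ax:local}
\end{gather}
for all $x,y,z\in\Alg$. Here $x\le y$ stands for $x+y=y$.
\end{definition}

Calculations take place in $\Alg$, where an expression stands for its class. Structural inductions are on expressions.

\begin{proposition}\label{prop:basic}
For all $x,y\in\Alg$:
\begin{enumerate}
\item[(i)] $xy=0$ iff $xy^{\top}=0$;
\item[(ii)] $y^{\top\bot}=y^{\bot}$ and $y^{\bot}y^{\top}=y^{\top}y^{\bot}=0$;
\item[(iii)] $y^{\bot}y^{\bot}=y^{\bot}\le 1$, and $y^{\bot}$ commutes with every $u\le 1$.
\end{enumerate}
\end{proposition}
\begin{proof}
These laws are standard \cite{DesharnaisStruth2011}. (i) By \eqref{ax:compl}, $1^{\bot}=1^{\bot}1=0$, and so $0^{\bot}=1^{\top}=1$. Conversely, $z^{\bot}=1$ gives $z=z^{\bot}z=0$. Thus $z=0$ iff $z^{\bot}=1$, and \eqref{ax:local} applies. (ii) The first equation is \eqref{ax:local} with $x=1$. The others follow from \eqref{ax:compl} and (i). (iii) We have $y^{\bot}\le1$ by \eqref{ax:compl}. If $u\le1$, then $y^{\bot}uy^{\top}=y^{\top}uy^{\bot}=0$ by (ii), so $y^{\bot}u=y^{\bot}uy^{\bot}=uy^{\bot}$ by \eqref{ax:compl}. Taking $u=1$ gives idempotence.
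\end{proof}

\section{Relational models}\label{sec:rel}

We next recall how expressions denote binary relations.

\begin{definition}
A \emph{relational model} $M$ consists of a set $X$, a relation $\sem{\ta}_M$ on $X$ for each $\ta\in\Sigma$, and a subset $\sem{\tp}_M$ of the identity relation for each $\tp\in\Pi$. We extend $\sem{-}_M$ to $\Ex$ by reading $0$, $1$, $+$, $\cdot$ and ${}^{*}$ as the empty relation, the identity, union, composition and reflexive transitive closure, and by putting
\[ \sem{e^{\bot}}_M=\{\langle s,s\rangle \mid s\in X \text{ has no $\sem{e}_M$-successor}\}. \]
We call $e$ and $f$ \emph{relationally equivalent} if $\sem{e}_M=\sem{f}_M$ for every $M$.
\end{definition}

\begin{lemma}[Soundness]\label{lem:sound}
Equivalent expressions are relationally equivalent.
\end{lemma}
\begin{proof}
The relations on $X$ form an idempotent semiring, and \eqref{ax:unfold}--\eqref{ax:right} hold because composition distributes over arbitrary unions. The relations $R^{\top}$ and $R^{\bot}$ are the identities on the domain of $R$ and on its complement. This gives $\tp^{\top}=\tp$ and \eqref{ax:compl}. Finally, $R\circ S$ and $R\circ S^{\top}$ have the same domain, which gives \eqref{ax:local}.
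\end{proof}

\section{Complexity of relational equivalence}\label{sec:pdl}

This section spells out the connection with $\PDL$ observed in \cite{Sedlar2023b}. It is not used in the completeness proof.

Formulas of $\PDL$ are built from $\Pi$ and $\mathsf{false}$ by $\neg$, $\lor$ and $\langle\alpha\rangle$. Programs $\alpha$ are built from $\Sigma$ and tests $\phi?$ by the regular operators. Both have their usual meaning in relational models. Satisfiability of $\PDL$ formulas is $\EXPTIME$-complete \cite{FischerLadner1979,Pratt1979}; see \cite[Ch.~8]{HarelEtAl2000}. Hence so are unsatisfiability and validity.

\begin{theorem}\label{thm:pdl}
Relational equivalence is in $\EXPTIME$. It is $\EXPTIME$-hard already for expressions without propositional letters.
\end{theorem}
\begin{proof}
Upper bound: Turn $e$ into a program $e^{\circ}$ denoting the same relation by keeping actions and regular operators and putting
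\[ \tp^{\circ}=\tp?,\qquad 0^{\circ}=\mathsf{false}?,\qquad 1^{\circ}=\mathsf{true}?,\qquad (e^{\bot})^{\circ}=(\neg\langle e^{\circ}\rangle\mathsf{true})?. \]
Let $\tq\in\Pi$ occur in neither $e$ nor $f$. Since $\tq$ can be made true at any single state, $e$ and $f$ are relationally equivalent iff $\langle e^{\circ}\rangle\tq\leftrightarrow\langle f^{\circ}\rangle\tq$ is valid.

Lower bound: Given a formula $\chi$, choose distinct fresh actions $\tb_{\tp}$ for its letters $\tp$. Keep actions and regular operators, and put
\begin{gather*}
\tp^{\dagger}=\tb_{\tp}^{\top},\qquad \mathsf{false}^{\dagger}=0,\qquad (\neg\phi)^{\dagger}=(\phi^{\dagger})^{\bot},\qquad (\phi\lor\psi)^{\dagger}=\phi^{\dagger}+\psi^{\dagger},\\
(\langle\alpha\rangle\phi)^{\dagger}=(\alpha^{\dagger}\phi^{\dagger})^{\top},\qquad (\phi?)^{\dagger}=\phi^{\dagger}.
\end{gather*}
If $\sem{\tp}_M=\sem{\tb_{\tp}^{\top}}_M$ for all these letters, then by induction $\sem{\chi^{\dagger}}_M$ is the identity on the states satisfying $\chi$. Any model can be made to meet this condition by changing only the $\tb_{\tp}$, which do not occur in $\chi$, or only the $\tp$, which do not occur in $\chi^{\dagger}$. So $\chi$ is unsatisfiable iff $\chi^{\dagger}$ is relationally equivalent to $0$. Both translations take polynomial time.
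\end{proof}

\section{Language models}\label{sec:lan}

Here we recall the guarded-language interpretation of \cite{Sedlar2023b} and specify the sets of parameters for which it will be shown complete.

\subsection{Atoms and guarded languages}

Let $\Gamma=\{\gamma_1,\dots,\gamma_r\}$ be a finite set of parameters. An \emph{atom} is a sequence $\psi_1\dots\psi_r$ with $\psi_i\in\{\gamma_i,\gamma_i^{\bot}\}$ whose product in $\Alg$ is nonzero. (These are the consistent atoms of \cite{Sedlar2023b}.) In calculations an atom stands for this product. The letters $G,H,I$ range over the finite set $\At$ of atoms. We say that $\Gamma$ \emph{decides} $y\in\Alg$ if $y^{\top}$ is the class of a member of $\Gamma$.

\begin{lemma}\label{lem:atoms}
We have $\sum\At=1$, and $GG=G\le1$ for each atom $G$. If $\Gamma$ decides $y$, then each atom $G$ satisfies $Gy=0$ or $G=Gy^{\top}$.
\end{lemma}
\begin{proof}
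Multiplying out $1=\prod_i(\gamma_i+\gamma_i^{\bot})$ gives the first claim. By Proposition \ref{prop:basic}, the factors of $G$ are commuting idempotents below $1$. So $GG=G\le1$, and $G=G\psi$ for each factor $\psi$. If $\Gamma$ decides $y$, then one factor is $y^{\top}$ or $y^{\top\bot}=y^{\bot}$. In the latter case $Gy=Gy^{\bot}y=0$.
\end{proof}

A \emph{path} is a string $w=G_0\ta_1G_1\dots\ta_nG_n$, with $n\ge0$, such that $G_{i-1}\ta_iG_i\neq0$ in $\Alg$ for $1\le i\le n$. We write $\last(w)=G_n$. The \emph{fusion} $w\diamond u$ is defined when $u$ begins with $\last(w)$, and is the path obtained by joining $w$ and $u$ at that atom. For sets $L,L'$ of paths, let $L\diamond L'$ be the set of all defined fusions $w\diamond u$ with $w\in L$ and $u\in L'$. This product is associative, with unit $\At$.

\begin{definition}
The \emph{canonical $\Gamma$-interpretation} assigns a set of paths $\sem{e}_\Gamma$, or simply $\sem{e}$, to each expression:
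\begin{gather*}
\sem{\ta}=\{G\ta H\mid G\ta H\ne0\},\qquad \sem{\tp}=\{G\mid G\le\tp\},\qquad \sem{0}=\emptyset,\qquad \sem{1}=\At,\\
\sem{e+f}=\sem{e}\cup\sem{f},\qquad \sem{ef}=\sem{e}\diamond\sem{f},\qquad \sem{e^{*}}=\textstyle\bigcup_{n\ge0}\sem{e}^{n},\\
\sem{e^{\bot}}=\{G\mid\{G\}\diamond\sem{e}=\emptyset\}.
\end{gather*}
\end{definition}

These are the same languages as in \cite{Sedlar2023b}. The ambient algebra there also contains strings that are not paths, but no such string belongs to any $\sem{e}$.

\subsection{Adequate sets of parameters}

Suppose that $e$ is to be followed by $y$. The next definition lists what may remain to be done just after an action of $e$.

\begin{definition}\label{def:adequate}
For $e\in\Ex$ and $y\in\Alg$, the finite set $\cont(e,y)\subseteq\Alg$ of \emph{continuations} is empty if $e$ is $0$, $1$ or a guard, and otherwise
\begin{align*}
\cont(\ta,y)&=\{y\}, & \cont(e+f,y)&=\cont(e,y)\cup\cont(f,y),\\
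\cont(e^{*},y)&=\cont(e,e^{*}y), & \cont(ef,y)&=\cont(e,fy)\cup\cont(f,y).
\end{align*}
A set of parameters is \emph{adequate} for $e$ if it decides each letter $\tp$ occurring in $e$ and, for each guard $g^{\bot}$ of $e$, decides $g$ and all members of $\cont(g,1)$.
\end{definition}

Only finitely many elements have to be decided, so any finitely many expressions have a common finite adequate set.

\section{Language completeness}\label{sec:LC}

We now prove the two facts announced in the introduction and apply them twice. A finite set $\Gamma$ of parameters is fixed throughout.

\begin{definition}
A guard $\phi$ is \emph{exact} if $G\phi=G$ for all atoms $G\in\sem{\phi}$ and $G\phi=0$ for all other atoms.
\end{definition}

\begin{definition}
Let $D\subseteq\Alg$ be finite. The \emph{derivatives} of $d\in\Alg$ relative to $D$ are
\[ \partial_{G\ta}\,d=\sum\{z\in D\mid G\ta z\le d\}. \]
For a path $w=G_0\ta_1\dots\ta_nG_n$ let $\partial_wd=\partial_{G_{n-1}\ta_n}\cdots\partial_{G_0\ta_1}d$, which is $d$ when $n=0$. The set of paths \emph{accepted} by $d$ is
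\[ \acc(d)=\{w\mid\last(w)\le\partial_wd\}. \]
\end{definition}

Clearly $G\ta\cdot\partial_{G\ta}d\le d$, and both $\partial_wd$ and $\acc(d)$ are monotone in $d$. Lemmas \ref{lem:accept} and \ref{lem:bound} hold for every finite $D$.

\begin{lemma}\label{lem:accept}
If the guards of $e$ are exact and $\cont(e,y)\subseteq D$, then
\[ \sem{e}\diamond\acc(y)\subseteq\acc(ey). \]
In particular, $\sem{e}\subseteq\acc(e)$ if $\cont(e,1)\subseteq D$.
\end{lemma}
\begin{proof}
The second claim follows from the first because $\At\subseteq\acc(1)$. We prove the first by induction on $e$, for all $y$. The cases $0$ and $1$ are trivial, and the case $e+f$ follows from monotonicity of $\acc$.

\emph{Action $\ta$.} Since $y\in D$ and $G\ta y\le\ta y$, we have $y\le\partial_{G\ta}(\ta y)$. So if $w\in\acc(y)$ and $G\ta w$ is a path, then $\last(w)\le\partial_wy\le\partial_{G\ta w}(\ta y)$.

\emph{Guard $\phi$.} Let $w\in\acc(y)$ begin with $G\in\sem{\phi}$. Then $G=G\phi\le\phi$, so $Gx\le y$ implies $Gx=GGx\le\phi y$ for every $x$. If $w=G$, take $x=1$. If $w$ begins with $G\ta$, take $x=\ta z$ for $z\in D$ to get $\partial_{G\ta}y\le\partial_{G\ta}(\phi y)$. In both cases $w\in\acc(\phi y)$.

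\emph{Product.} We have $\sem{e}\diamond\sem{f}\diamond\acc(y)\subseteq\sem{e}\diamond\acc(fy)\subseteq\acc(efy)$.

\emph{Star.} We have $\acc(y)\subseteq\acc(e^{*}y)$ and $\sem{e}\diamond\acc(e^{*}y)\subseteq\acc(ee^{*}y)\subseteq\acc(e^{*}y)$. Hence $\sem{e}^{n}\diamond\acc(y)\subseteq\acc(e^{*}y)$ for all $n$.
\end{proof}

For the second fact we need Kleene's algorithm in the following form.

\begin{lemma}\label{lem:kleene}
Let $Q\subseteq\Alg$ be finite, and let $m_{st}\in\Alg$ satisfy $m_{st}\,t\le s$ for all $s,t\in Q$. Then there are $x_{st}\ge m_{st}$ such that $x_{st}\,t\le s$ and $x_{sk}x_{kt}\le x_{st}$ for all $s,k,t\in Q$.
\end{lemma}
\begin{proof}
Call $m$ \emph{transitive at $k$} if $m_{sk}m_{kt}\le m_{st}$ for all $s,t$. Given $k\in Q$, put
\[ c=m_{kk}^{*},\qquad m'_{st}=m_{st}+m_{sk}\,c\,m_{kt}. \]
By \eqref{ax:unfold} and \eqref{ax:left}, $cc\le c$ and $ck\le k$. The latter gives $m'_{st}\,t\le s$. Since $m'_{sk}\le m_{sk}c$ and $m'_{kt}\le c\,m_{kt}$, the former shows that $m'$ is transitive at $k$. If $m$ is transitive at $j$, then so is $m'$, because multiplying out gives
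\[ m'_{sj}m'_{jt}\le m_{st}+m_{sk}(c+c\,m_{kk}\,c)m_{kt}\le m'_{st}. \]
Performing this step once for each $k\in Q$ produces the required family.
\end{proof}

\begin{lemma}\label{lem:bound}
If the guards of $e$ are exact and $\{G\}\diamond\sem{e}\subseteq\acc(d)$, then $Ge\le d$.
\end{lemma}
\begin{proof}
Let $Q$ consist of $d$ and the sums of subsets of $D$. This set is finite and closed under derivatives. For $s,t\in Q$, let $m_{st}$ be the sum of all $H\ta$ such that $\ta$ occurs in $e$ and $\partial_{H\ta}s=t$, with an extra summand $1$ if $s=t$. Then $m_{st}\,t\le s$. Take $x_{st}$ from Lemma \ref{lem:kleene}, and for a path $w$ and a set $W$ of paths put
\[ \lambda(w)=x_{d,\partial_wd}\cdot\last(w),\qquad \lambda(W)=\sum\{\lambda(w)\mid w\in W\}. \]
The sum is finite even if $W$ is infinite, since $\lambda(w)$ takes only finitely many values. We show by induction on subexpressions $g$ of $e$ that
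\begin{equation}\label{eq:claim}
\lambda(W)\,g\le\lambda(W\diamond\sem{g})\qquad\text{for all }W.
\end{equation}
The cases $0$, $1$, sum and product are immediate. For actions and guards it suffices, by distributivity, to treat $W=\{w\}$. Write $H=\last(w)$.

\emph{Action $\ta$.} Let $s=\partial_wd$ and $t=\partial_{H\ta}s$. Then $x_{ds}H\ta\le x_{ds}x_{st}\le x_{dt}$. Since $\sum\At=1$,
\[ \lambda(w)\,\ta=\sum_{I:\,H\ta I\ne0}x_{ds}H\ta I\le\sum_{I:\,H\ta I\ne0}x_{dt}I=\lambda(\{w\}\diamond\sem{\ta}). \]

\emph{Guard $\phi$.} By exactness, both sides of \eqref{eq:claim} equal $\lambda(w)$ if $H\in\sem{\phi}$, and both equal $0$ otherwise.

\emph{Star.} Let $V=W\diamond\sem{g^{*}}$. Then $W\subseteq V$ and $V\diamond\sem{g}\subseteq V$, so the induction hypothesis gives $\lambda(W)+\lambda(V)g\le\lambda(V)$. By \eqref{ax:right}, $\lambda(W)g^{*}\le\lambda(V)$.

This proves \eqref{eq:claim}. Every $w\in\acc(d)$ satisfies $\lambda(w)\le x_{d,\partial_wd}\cdot\partial_wd\le d$. As $1\le x_{dd}$, we conclude that $Ge\le\lambda(G)\,e\le\lambda(\{G\}\diamond\sem{e})\le d$.
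\end{proof}

The first application of the two facts discharges their own hypothesis.

\begin{lemma}[Truth lemma]\label{lem:truth}
If $\Gamma$ is adequate for $e$, then all guards of $e$ are exact.
\end{lemma}
\begin{proof}
We use induction on the length of the guard. Consider first a letter $\tp$. If $G\le\tp$, then $G=GG\le G\tp\le G$. Otherwise $G\ne G\tp=G\tp^{\top}$, so $G\tp=0$ by Lemma \ref{lem:atoms}.

Now consider $g^{\bot}$. The guards of $g$ are exact by the induction hypothesis. Take $D=\cont(g,1)$. If $G\in\sem{g^{\bot}}$, then $\{G\}\diamond\sem{g}$ is empty, and Lemma \ref{lem:bound} with $d=0$ gives $Gg=0$. Hence $Gg^{\top}=0$, and so $Gg^{\bot}=G$.

If $G\notin\sem{g^{\bot}}$, then some $w\in\sem{g}$ begins with $G$, and $\last(w)\le\partial_wg$ by Lemma \ref{lem:accept}. We claim that, for all $s\in\Alg$,
\begin{equation}\label{eq:zero}
H\ta I\ne0\ \text{ and }\ Hs=0\quad\text{imply}\quad I\cdot\partial_{H\ta}s=0.
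\end{equation}
Indeed, let $z\in D$ satisfy $H\ta z\le s$. Then $H\ta Iz\le HH\ta z\le Hs=0$, so $H\ta Iz^{\top}=0$ by Proposition \ref{prop:basic}(i). Therefore $I\ne Iz^{\top}$. As $\Gamma$ decides $z$, Lemma \ref{lem:atoms} gives $Iz=0$, which proves \eqref{eq:zero}.

If $Gg=0$, then applying \eqref{eq:zero} along $w$ gives $\last(w)\cdot\partial_wg=0$. This is impossible, because $\last(w)$ is a nonzero idempotent below $\partial_wg$. So $Gg\ne0$. As $\Gamma$ decides $g$, we get $G=Gg^{\top}$, and hence $Gg^{\bot}=0$.
\end{proof}

\begin{theorem}[Language completeness]\label{thm:LC}
If $\Gamma$ is adequate for $e$ and $f$, and $\sem{e}_\Gamma\subseteq\sem{f}_\Gamma$, then $e\le f$.
\end{theorem}
\begin{proof}
The guards of $e$ and $f$ are exact by Lemma \ref{lem:truth}. Take $D=\cont(f,1)$. By Lemma \ref{lem:accept}, $\sem{e}\subseteq\sem{f}\subseteq\acc(f)$. By Lemma \ref{lem:bound}, $Ge\le f$ for every atom $G$. Summing over $G$ gives $e\le f$.
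\end{proof}

\section{Relational completeness}\label{sec:RC}

We pass from languages to relations by the usual Cayley construction, as in \cite{KozenSmith1997,Sedlar2023b}. The construction preserves antidomain outright, so no bisimulation is needed.

\begin{theorem}[Completeness]\label{thm:main}
Let $e,f\in\Ex$, and let $\Gamma$ be any finite set of parameters adequate for both. The following are equivalent:
\begin{enumerate}
\item[(i)] $e\equiv f$;
\item[(ii)] $\sem{e}_M=\sem{f}_M$ for every relational model $M$;
\item[(iii)] $\sem{e}_\Gamma=\sem{f}_\Gamma$.
\end{enumerate}
Since such a $\Gamma$ always exists, (i) and (ii) are equivalent for all $e,f$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:sound} shows that (i) implies (ii), and Theorem \ref{thm:LC} that (iii) implies (i). For the remaining implication, assign to each set $L$ of paths the following relation on paths:
\[ \cay(L)=\{\langle w,w\diamond u\rangle\mid u\in L\text{ and }w\diamond u\text{ is defined}\}. \]
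The map $\cay$ is injective, since a path $u$ beginning with $G$ is in $L$ iff $\langle G,u\rangle\in\cay(L)$. It preserves arbitrary unions, sends $\At$ to the identity and sends fusion to composition, so it also preserves star. It preserves antidomain, because $w$ has no $\cay(L)$-successor iff $\{\last(w)\}\diamond L=\emptyset$.

Let $M$ be the model on the set of paths with $\sem{\ta}_M=\cay(\sem{\ta}_\Gamma)$ and $\sem{\tp}_M=\cay(\sem{\tp}_\Gamma)$. Then $\sem{g}_M=\cay(\sem{g}_\Gamma)$ for every $g$, and so (ii) implies (iii).
\end{proof}

\section{Fragments}\label{sec:fra}

The systems $\dKA$, $\aKA$ and $\dKAT$ are defined in \cite{Sedlar2023b} by restricting $\equiv$ to subsets of $\Ex$, and $\aKAT$ is the unrestricted system. Theorem \ref{thm:main} therefore applies to each of them as it stands. The expressions of $\aKA$ are those without propositional letters, so we also obtain both complexity results.

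\begin{theorem}\label{thm:complexity}
The equational theories of $\aKAT$ and $\aKA$ are $\EXPTIME$-complete.
\end{theorem}
\begin{proof}
Combine Theorems \ref{thm:pdl} and \ref{thm:main}.
\end{proof}

\section{Conclusion}

We have derived the completeness and complexity theorems of \cite{Sedlar2023b} by applying Lemmas \ref{lem:accept} and \ref{lem:bound} twice, once to the guards and once to the expressions being compared. The argument contains Kozen's completeness theorem for $\KA$ \cite{Kozen1994}: for expressions without guards the empty set is adequate, and $\sem{e}_\emptyset$ is the ordinary language of $e$.

Both induction rules are used, \eqref{ax:left} in Lemma \ref{lem:kleene} and \eqref{ax:right} in Lemma \ref{lem:bound}. For $\KA$ one rule is known to suffice \cite{DasEtAl2018,KozenSilva2020}. We have not examined whether a comparably short proof for dynamic tests is possible with \eqref{ax:left} as the only induction rule.

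\appendix
\section{Technical appendix}

The language completeness theorem of \cite{Sedlar2023b} concerns the members of a finite $E\subseteq\Ex$ and one particular set of parameters, the Fischer--Ladner closure $\Delta$ of $\mathrm{St}(E)$. We check that $\Delta$ is adequate, so that this statement is an instance of Theorem \ref{thm:main}. Nothing above depends on the check.

In the terminology of \cite{Sedlar2023b}, \emph{formulas} $\phi,\psi$ are built from $0$, $1$, $\tp$, $g^{\bot}$ and $g^{\top}$ by sums and products. The set $\mathrm{St}(E)$ contains $\phi^{\top}$ for each subformula $\phi$ of a member of $E$, with every $\top$ inside $\phi$ written out as $\bot\bot$. Its closure $\Delta$ contains $1^{\top}$ and obeys, among others, the following rules.\footnote{The first conclusion of (c) is misprinted in the definition in \cite{Sedlar2023b}. We state it as it is used in the appendix there.}
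\begin{enumerate}
\item[(a)] If $g^{\bot\top}\in\Delta$, then $(g\cdot1)^{\top}\in\Delta$.
\item[(b)] If $(\phi\psi)^{\top}\in\Delta$, then $\phi^{\top}\in\Delta$.
\item[(c)] If $((g+h)\phi)^{\top}\in\Delta$, then $(g\phi)^{\top},(h\phi)^{\top}\in\Delta$.
\item[(d)] If $((gh)\phi)^{\top}\in\Delta$, then $(h\phi)^{\top},(g(h\phi)^{\bot\bot})^{\top}\in\Delta$.
\item[(e)] If $(g^{*}\phi)^{\top}\in\Delta$, then $(g(g^{*}\phi)^{\bot\bot})^{\top}\in\Delta$.
\end{enumerate}

\begin{proposition}
$\Delta$ is adequate for every $e\in E$.
\end{proposition}
\begin{proof}
Suppose that $(g\phi)^{\top}\in\Delta$, that $\phi=y^{\top}$ in $\Alg$, and that $\Delta$ decides $y$. By \eqref{ax:local}, $(g\phi)^{\top}=(gy)^{\top}$, so $\Delta$ decides $gy$. We show by induction on $g$ that it also decides all members of $\cont(g,y)$. This is trivial for actions, constants and guards, and for sums it follows from (c). For a product $gh$, rule (d) lets us apply the induction hypothesis first to $h,\phi,y$ and then, as $hy$ is decided, to $g,(h\phi)^{\bot\bot},hy$. For $g^{*}$, rule (e) lets us apply it to $g,(g^{*}\phi)^{\bot\bot},g^{*}y$.

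If $\tp$ occurs in $e$, then $\tp^{\top}\in\mathrm{St}(E)$. If $g^{\bot}$ is a guard of $e$, then $\mathrm{St}(E)$ contains $g^{\bot\top}$, or else $g^{\bot}$ arises from writing out a domain operator and $\mathrm{St}(E)$ contains $g^{\bot\bot\top}$. In the latter case (a) and (b) give $g^{\bot\top}\in\Delta$. Either way $(g\cdot1)^{\top}\in\Delta$ by (a), and the first paragraph applies with $\phi=y=1$.
\end{proof}

Read literally, the full list of rules in \cite{Sedlar2023b} can generate infinitely many equivalent parameters: for $\phi\neq1$ it leads from $(\ta\phi)^{\top}$ to $(\ta(\phi\cdot1)^{\bot\bot})^{\top}$. One must then discard repetitions before forming atoms. This is harmless here, since adequacy depends only on equivalence classes and is witnessed by finitely many parameters. Theorem \ref{thm:main} applies to any finite set of representatives of $\Delta$, and to every sufficiently large finite subset of $\Delta$.

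\end{document}
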